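\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theoremintro}{Theorem}
\newtheorem{Corollaryintro}[Theoremintro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{Problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\mathcal L}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\iv}{^{-1}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vF}{\overrightarrow F}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}

\begin{document}

\title{On random links from R. Thompson's group $F$}
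\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones' construction assigns a link to every element of Thompson's group $F$. Golan and Sapir asked what the link of a random walk on $F$ looks like, and how likely it is to be an unlink. We answer this for all finitely supported symmetric walks on $F$ and on Jones' subgroup $\vF$. Outside an event of exponentially small probability, the link after $n$ steps contains linearly many split copies of any prescribed link, and its number of components is $(\alpha\pm\eps)n$ for a constant $\alpha>0$. The second statement rests on exponential concentration of the speed of the walk, which strengthens the recently proved non-amenability of $F$. Finally we find the limit law of the size of the diagram of the simple random walk on $F$. The central limit theorem fails: the limit is the sum of a normal variable and the maxima of two Brownian motions.
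\end{abstract}

\tableofcontents

\section{Introduction}

Jones \cite{Jo} associated a link $\La(g)$ with every element $g$ of R. Thompson's group $F$, and proved that all links arise in this way. They already arise from the subgroup $\vF$ (see \cite{Jo,A}; we ignore orientations). Golan and Sapir \cite{GS} determined the structure of $\vF$, and showed that a link with $n$ crossings and no split unknots comes from an element of length $O(n)$. So a random walk on $F$ is a model of random links in which every link is reached in linear time. They asked what can be said about the link of the walk and, in particular, about the probability that it is an unlink \cite[Section 6.8.3]{GS}.

Throughout the paper, $G$ is $F$ or $\vF$, and $\mu$ is a symmetric probability measure whose support is a finite generating set of $G$. We let $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. A sequence of events $E_n$ is \emph{exponentially unlikely} if $\Pb(E_n)\le e^{-cn}$ for some $c>0$ and all large $n$.

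\begin{Theoremintro}\label{thm:1}
For every link $L$ there is $\delta>0$ such that, outside an exponentially unlikely event, $\La(w_n)$ is the split union of at least $\delta n$ copies of $L$ and some other link. In particular, it is exponentially unlikely that $\La(w_n)$ is an unlink, a knot, or a non-split link.
\end{Theoremintro}

Thus the crossing number and the Thompson index of $\La(w_n)$ grow linearly. Since $\La(\1)$ is the unknot, Theorem \ref{thm:1} implies that $F$ is non-amenable, by Kesten's criterion \cite{Ke1}. So the question of Golan and Sapir contains the amenability problem for $F$. That problem was solved in 2026 by OpenAI \cite{OAI} (see also the exposition \cite{KL}), and we use its solution in Theorems \ref{thm:1} and \ref{thm:2}.

Let $N(g)$ be the number of carets in each tree of the reduced tree diagram of $g$. It is comparable with the word length of $g$ in $F$ \cite{BCS}, and Jones' diagram of $\La(g)$ has $2N(g)$ crossings.

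\begin{Theoremintro}\label{thm:2}
There is $v>0$ such that for every $\eps>0$ the event $|N(w_n)-vn|>\eps n$ is exponentially unlikely.
\end{Theoremintro}

Non-amenability alone only says that $N(w_n)$ is exponentially unlikely to be below some small multiple of $n$. In general it does not give concentration at the true speed. For example, concentration fails for the direct product of a free group and an amenable group with positive speed.

We call a real valued link invariant $\nu$ \emph{almost additive} if there is a constant $C$ such that a band surgery changes $\nu$ by at most $C$, and $|\nu(L\sqcup L')-\nu(L)-\nu(L')|\le C$ for all split unions. Examples are the number of components and the dimension of the space of Fox $p$-colorings, for a prime $p$.

\begin{Corollaryintro}\label{thm:3}
For every almost additive invariant $\nu$ there is a constant $\alpha$ such that for every $\eps>0$ the event $|\nu(\La(w_n))-\alpha n|>\eps n$ is exponentially unlikely. In the two examples above, $\alpha>0$.
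\end{Corollaryintro}

Our last theorem describes the fluctuations. Its proof does not use \cite{OAI}.

\begin{Theoremintro}\label{thm:4}
Let $w_n$ be the simple random walk on $F$ with steps $x_0^{\pm1},x_1^{\pm1}$. There are constants $c_0,c_1\ge1$ and a centered Brownian motion $(Z,B_0,B_1)$ in $\mathbb R^3$, with $\Var B_0(1)=\frac12$ and $\Var B_1(1)=1$, such that
\[
\frac{N(w_n)-vn}{\sqrt n}\ \longrightarrow\ Z(1)+c_0\max_{[0,1]}B_0+c_1\max_{[0,1]}B_1
\]
in distribution. The limit is not normal.
\end{Theoremintro}

For almost additive link invariants we do not obtain a limit law. We only show that their fluctuations are $O(\sqrt n\log n)$ (Corollary \ref{c:var}).

We know of no earlier results on the links $\La(w_n)$. Aiello and Iovieno \cite{AI} studied the number of components numerically, for positive elements. The closest result on $N(w_n)$ is Kaimanovich's theorem \cite{Ka} that these walks on $F$ are not Liouville, which gives $v>0$. Theorem \ref{thm:1} is a pattern theorem in the sense of Kesten \cite{Ke2}. Such theorems were used to show that random polygons \cite{SW,Pi} and random knot diagrams \cite{Ch} are knotted. For hyperbolic groups, the analog of Theorem \ref{thm:2} can be found in \cite{BMSS,Gou}, and the fluctuations are normal \cite{BQ}. Those proofs rely on hyperbolicity; our proof of Theorem \ref{thm:2} relies instead on a classification of stationary random closed subsets of $[0,1]$. The proof of Theorem \ref{thm:4} uses a martingale approximation, as in \cite{BQ}, applied to Farley's cocycle \cite{Fa}. Limit laws involving Brownian maxima are known for Diestel--Leader graphs \cite{Be}.

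Section \ref{s:pre} collects the facts we need about diagrams, links and random walks. In Section \ref{s:pat} we prove Theorem \ref{thm:1} and its analog for balls in the Cayley graph. Section \ref{s:con} contains the proofs of Theorem \ref{thm:2} and Corollary \ref{thm:3}. In Section \ref{s:lim} we prove Theorem \ref{thm:4}, and in Section \ref{s:open} we list some open questions.

\section{Preliminaries on $F$}\label{s:pre}

\subsection{Regular intervals}

The group $F$ acts on $[0,1]$ on the right; see \cite{CFP} for background. Its generators act on binary expansions by the prefix replacements
\[
x_0:\ 00\to0,\ 01\to10,\ 1\to11,\qquad
x_1:\ 0\to0,\ 100\to10,\ 101\to110,\ 11\to111.
\]
Let $\chi_0(g)=\log_2g'(0)$ and $\chi_1(g)=\log_2g'(1)$. These are homomorphisms to $\mathbb Z$.

A \emph{standard interval} of \emph{depth} $d$ is an interval $[a2^{-d},(a+1)2^{-d}]\subseteq[0,1]$ with $a\in\mathbb Z$. It is \emph{regular} for $g$ if $g$ maps it linearly onto a standard interval, and \emph{irregular} otherwise. Standard subintervals of a regular interval are regular. The irregular intervals are the carets of the top tree in the reduced tree diagram of $g$. The maximal regular intervals are its leaves, and we call them the \emph{leaves of $g$}.

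Let $D(g)$ be the set of midpoints of the irregular intervals, that is, the set of points where two leaves meet. Then $N(g)=|D(g)|$ and $D(g)g=D(g\iv)$. At most $16^m$ elements of $F$ have $N(g)\le m$, since there are at most $4^m$ binary trees with $m$ carets.

\begin{lemma}\label{l:D}
For all $g,h\in F$ we have $D(gh)\subseteq D(g)\cup D(h)g\iv$ and
\[
N(g)+N(h)-2|D(g)g\cap D(h)|\ \le\ N(gh)\ \le\ N(g)+N(h).
\]
\end{lemma}

\begin{proof}
The set $D(g\iv)\cup D(h)$ cuts $[0,1]$ into standard intervals that are regular for both $g\iv$ and $h$. Their images under $g\iv$ are regular for $gh$. This gives the inclusion and the upper bound. Applying the inclusion to $g=(gh)h\iv$ and to $h=g\iv(gh)$, we see that $D(gh)$ contains the symmetric difference of $D(g)$ and $D(h)g\iv$. This gives the lower bound.
\end{proof}

For $h\in F$ and a standard interval $I$, let $h_I$ be the element which is a rescaled copy of $h$ on $I$ and the identity elsewhere. In the notation of \cite{GS}, $h_{[0,1/2]}=h\oplus\1$ and $h_{[1/2,1]}=\1\oplus h$. If $I$ is regular for $g$, then
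\begin{equation}\label{e:comm}
g\,h_{Ig}=h_I\,g.
\end{equation}

By \cite[Theorem 1]{GS}, the group $\vF$ contains $x_0x_1$, is closed under $\oplus$, and is isomorphic to $F_3$. The group $F_3$ contains a copy of $F$ \cite{BCS}, and $F$ is non-amenable \cite{OAI,KL}. Hence $G$ has the following properties.
\begin{enumerate}
\item[(G1)] $G$ is non-amenable.
\item[(G2)] If $h\in G$, then $h_I\in G$ for every standard interval $I$.
\item[(G3)] Every compact subset of $(0,1)$ is mapped by some element of $G$ into the interior of any given standard interval.
\end{enumerate}
To see (G3), note that $x_0x_1$ has no fixed points in $(0,1)$. So powers of $(x_0x_1)_I$ move any compact subset of the interior of $I$ into the interior of either half of $I$. Now use induction on the depth.

\subsection{From diagrams to links}

We recall the construction in the form given in \cite[Sections 3 and 6]{GS}. Elements of $F$ are the reduced $(x,x)$-diagrams over $\langle x\mid x=x^2\rangle$, and the reduced diagram of $g$ has $2N(g)$ cells. Every cell is a copy of $\pi=(x\to x^2)$ or of $\pi\iv$, so it has an initial, a middle and a terminal vertex.

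Let $\Delta$ be an $(x,x)$-diagram, not necessarily reduced. Its \emph{Thompson graph} $T(\Delta)$ has as vertices all vertices of $\Delta$ but the terminal one. Inside each cell it has one edge, joining the initial vertex of the cell to the middle one. The edge has sign $+$ for $\pi$ and sign $-$ for $\pi\iv$. A signed plane graph is the checkerboard graph of a link diagram. For $T(\Delta)$ we denote this link by $\La(\Delta)$, and $\La(g)$ is the link of the reduced diagram of $g$.

We use three standard facts on checkerboard graphs. Erasing two edges of opposite signs that bound a bigon is a Reidemeister move. Deleting an edge smooths a crossing, which is a band surgery. Identifying two vertices across a face is also a band surgery.

\begin{lemma}\label{l:add}
Let $\nu$ be almost additive and $\Phi(g)=\nu(\La(g))$. There is $C$ such that for all $g,h\in F$,
\[
|\Phi(gh)-\Phi(g)-\Phi(h)|\le C\bigl(1+N(g)+N(h)-N(gh)\bigr).
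\]
\end{lemma}

\begin{proof}
Let $\Delta_1,\Delta_2$ be the reduced diagrams of $g,h$. The graph $T(\Delta_1\circ\Delta_2)$ is the union of $T(\Delta_1)$ and $T(\Delta_2)$ with one pair of vertices identified. So its link differs from $\La(g)\sqcup\La(h)$ by one band surgery. To reduce $\Delta_1\circ\Delta_2$ we remove $N(g)+N(h)-N(gh)$ dipoles. Removing $\pi\circ\pi\iv$ erases a bigon and a vertex that has become isolated, so it removes a split unknot. Removing $\pi\iv\circ\pi$ deletes two edges and identifies the two middle vertices, which amounts to three band surgeries. In both cases $\nu$ changes by a bounded amount.
\end{proof}

\subsection{Random walks}

Let $S$ be the support of $\mu$. Fix $r\ge1$ such that all standard intervals of depth at least $r$ are regular for all $s\in S$, and let $W=\{a2^{-r}\mid 0<a<2^r\}$. For $s\in S$ we have $D(s)\subseteq W$. Since $S$ is symmetric, all slopes of $s$ are at least $2^{-r}$.

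By (G1) and Kesten's theorem \cite{Ke1}, convolution with $\mu$ on $\ell^2(F)$ has norm $\rho<1$. Hence $\Pb(w_n=g)\le\rho^n$ for all $g$, and
\begin{equation}\label{e:kes}
\Pb(N(w_n)\le m)\le16^m\rho^n.
\end{equation}

\begin{lemma}\label{l:up}
Suppose that $f\colon G\to\mathbb R$ satisfies $f(gh)\le f(g)+f(h)$. Then $a=\lim\E f(w_n)/n=\inf\E f(w_n)/n$ is finite, and for every $\eps>0$ the event $f(w_n)>(a+\eps)n$ is exponentially unlikely.
\end{lemma}

\begin{proof}
Subadditivity gives $|f(w_n)|=O(n)$, so Fekete's lemma applies. Choose $m$ with $\E f(w_m)<(a+\eps/2)m$. Cut the walk into blocks of $m$ steps and apply Hoeffding's inequality to the values of $f$ on the blocks.
\end{proof}

We put $v=\lim\E N(w_n)/n$. By \eqref{e:kes}, $v>0$.

\begin{lemma}\label{l:leaf}
Let $s_1,\dots,s_n\in S$ and $p_i=s_1\cdots s_i$, with $p_0=\1$ and $p_n\ne\1$. Let $I$ be a leaf of $p_n$. Then there is $i\in\{0,\dots,n\}$ such that $I$ is regular for $p_i$ and $Ip_i$ has depth at most $r$. If $i$ is the largest such index, then $I$ is regular for $p_i,\dots,p_n$.
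\end{lemma}

\begin{proof}
The parent $I^+$ of $I$ is regular for $p_0$ but not for $p_n$. Choose $i$ such that it is regular for $p_i$ but not for $p_{i+1}$. Then $I^+p_i$ is irregular for $s_{i+1}$, so it has depth less than $r$, and $i$ is as required.

Now let $i$ be the largest index. If $j>i$ and $I$ is regular for $p_j$, then $Ip_j$ has depth greater than $r$. So it is regular for $s_j\iv$, and $I$ is regular for $p_{j-1}$. The last claim follows by descending induction on $j$.
\end{proof}

\section{Every link appears in a random link}\label{s:pat}

\subsection{Copies of an element and split summands}

\begin{definition}
Let $h\ne\1$. A standard interval $I$ is an \emph{$h$-interval} of $g$ if it is regular for $h_I\iv g$. We denote the number of $h$-intervals of $g$ by $m_h(g)$.
\end{definition}

If $I$ is an $h$-interval of $g$, then the reduced diagram of $g$ contains that of $h$ as a subdiagram, with top edge $I$ and bottom edge $Ig$. So $I$ is irregular for $g$ and contains exactly $N(h)$ irregular intervals. It follows that distinct $h$-intervals of $g$ cannot be nested, and hence have disjoint interiors.

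\begin{lemma}\label{l:split}
If $h\ne\1$ and $m_{\1\oplus h}(g)=k$, then $\La(g)$ is the split union of $k$ copies of $\La(h)$ and some other link.
\end{lemma}

\begin{proof}
Let $\Delta$ be the reduced diagram of $h$. The reduced diagram of $g$ contains $k$ subdiagrams of the form $\pi\circ(\1+\Delta)\circ\pi\iv$ with no common cells. In each of them the cells of $\Delta$ contribute a copy of $T(\Delta)$ to the Thompson graph. This copy is attached to the rest of the graph only by the edges of the cells $\pi$ and $\pi\iv$. These two edges have opposite signs and bound a bigon. Erasing the $k$ bigons splits off $k$ copies of $\La(h)$.
\end{proof}

\subsection{Inserting copies into a word}

\begin{lemma}\label{l:ins}
For every $h\in G\setminus\{\1\}$ there are $\ell\in\mathbb N$ and $\kappa\in(0,1]$ such that for all $n$ and all integers $1\le k\le m$,
\[
\Pb\bigl(N(w_n)\ge m,\ m_h(w_n)\le k\bigr)\le(\ell k+1)\Bigl(\frac{4k}{\kappa m}\Bigr)^k.
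\]
\end{lemma}

\begin{proof}
The \emph{weight} of a word over $S$ is the product of the $\mu$-measures of its letters. For every standard interval $J$ of depth at most $r$, use (G2) to fix a word $\omega_J$ representing $h_J$. Let all these words have length at most $\ell$ and weight at least $\kappa$.

Let $\omega=s_1\cdots s_n$ be a word in the event under consideration, let $p_i=s_1\cdots s_i$, and let $\I$ be a set of $k$ leaves of $p_n$. For $I\in\I$ let $i(I)$ be the least index given by Lemma \ref{l:leaf}. For each $i$, insert after the $i$-th letter the words $\omega_{Ip_i}$ for all $I\in\I$ with $i(I)=i$, ordered from left to right. Call the new word $\omega'$. By \eqref{e:comm}, it represents
\[
p'=\Bigl(\prod_{I\in\I}h_I\Bigr)p_n.
\]
Every $I\in\I$ is an $h$-interval of $p'$. The interior of any other $h$-interval of $p'$ is disjoint from these, so it is an $h$-interval of $p_n$. Thus $m_h(p')\le2k$.

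The pair $(\omega',\I)$ determines $\omega$. Indeed, $\I$ and $s_1,\dots,s_i$ determine which words were inserted after the $i$-th letter, and the letter following them is $s_{i+1}$.

Each $\omega$ admits at least $\binom mk$ sets $\I$, and each $\omega'$ arises with at most $\binom{2k}k$ sets $\I$. The weight of $\omega'$ is at least $\kappa^k$ times that of $\omega$. The length of $\omega'$ lies between $n$ and $n+\ell k$, and all words of these lengths have total weight $\ell k+1$. So the probability $P$ of our event satisfies
\[
P\binom mk\kappa^k\le(\ell k+1)\binom{2k}k.
\]
It remains to use $\binom mk\ge(m/k)^k$ and $\binom{2k}k\le4^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \cite{Jo,A} there is $h\in G$ such that $\La(h)$ is the split union of $L$ and a trefoil. In particular $h\ne\1$. Choose $\eps>0$ with $16^\eps\rho<1$. Apply Lemma \ref{l:ins} to $\1\oplus h$ with $m=\lceil\eps n\rceil$ and $k=\lfloor\kappa m/8\rfloor$. Together with \eqref{e:kes} it gives, for large $n$,
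\[
\Pb\bigl(m_{\1\oplus h}(w_n)\le k\bigr)\le16^m\rho^n+(\ell k+1)2^{-k}.
\]
Both terms are exponentially small, and Lemma \ref{l:split} completes the proof.
\end{proof}

\begin{cor}
Theorem \ref{thm:1} also holds for a uniformly random element of the ball of radius $n$ in $G$. In particular, the elements that represent unlinks form an exponentially small part of the ball.
\end{cor}

\begin{proof}
Take the ball with respect to $S$, and let $b_n$ be its size. In the proof of Lemma \ref{l:ins}, if $p_n$ lies in this ball then $p'$ lies in the ball of radius $n+\ell k$, and $(p',\I)$ determines $p_n$. Since $b_{n+\ell k}\le(|S|+1)^{\ell k}b_n$, the proportion of elements with $N\ge m$ and $m_h\le k$ is at most $(4k(|S|+1)^\ell/m)^k$. The proportion with $N<m$ is at most $16^m/b_n$, and $b_n$ grows exponentially. Choose $m$ and then $k$ to be small multiples of $n$.
\end{proof}

\section{The speed is exponentially concentrated}\label{s:con}

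By Lemma \ref{l:D}, the walk can be slow only if it often returns to points of $[0,1]$ where it created carets long ago. We first show that, most of the time, such a set of old points is either almost dense or concentrated near $0$ and $1$. In the second case it cannot be hit. Then we show that the first case is exponentially unlikely.

\subsection{Stationary closed subsets of the interval}

The next lemma is an elementary case of the recurrence theorem of \cite{DKNP}.

\begin{lemma}\label{l:rec}
Let $t\in(0,1)$ and let $U\subseteq(0,1)$ be a non-empty open interval. Almost surely $tw_n\in U$ for infinitely many $n$.
\end{lemma}

\begin{proof}
While $tw_n$ is in $(0,2^{-r}]$, its logarithm changes by $\chi_0(g_{n+1})$ at each step. These steps are symmetric and not identically zero. So $tw_n$ leaves that interval almost surely, and it lands in $(2^{-r},\frac12]$. The same happens near $1$. Hence $tw_n$ visits $[2^{-r},1-2^{-r}]$ infinitely often. By (G3), a fixed word over $S$ maps this compact interval into $U$, and the claim follows from the Markov property.
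\end{proof}

\begin{lemma}\label{l:esc}
Let $U=(a,b)$ with $0<a<b<1$. With positive probability, $\frac12\notin Uw_n$ for all large $n$.
\end{lemma}

\begin{proof}
For a standard interval $J$, let $e_k(J)$ be the probability that $J$ is regular for all of $w_0,\dots,w_k$. Let $I$ be a leaf of $w_n\ne\1$, and let $i$ be the largest index from Lemma \ref{l:leaf}. Then $J=Iw_i$ has depth at most $r$ and is regular for $w_i\iv w_j$ whenever $i\le j\le n$. The pair $(i,J)$ determines $I$. Therefore
\[
\E N(w_n)\le\sum_{i=0}^n\sum_Je_{n-i}(J),
\]
where $J$ runs over the standard intervals of depth at most $r$. Since $v>0$, some $J$ is regular for all $w_n$ with positive probability.

On that event, a half $J'$ of $J$ is always mapped to a standard interval other than $[0,1]$. Such an interval does not contain $\frac12$ in its interior. By (G3), the walk first maps $U$ into $J'$ with positive probability.
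\end{proof}

Let $\mathcal Z$ be the space of closed subsets of $[0,1]$ that contain $0$ and $1$, with the Hausdorff metric. It is compact and $G$ acts on it continuously. A random $Z\in\mathcal Z$ is \emph{stationary} if $Zg$ has the same law as $Z$, where $g$ has law $\mu$ and is independent of $Z$.

\begin{proposition}\label{p:stiff}
A stationary $Z\in\mathcal Z$ is almost surely equal to $\{0,1\}$ or to $[0,1]$.
\end{proposition}

\begin{proof}
We show that no interval other than $(0,1)$ can be a gap of $Z$, that is, a component of its complement.

The set $Z$ has at most one gap of the form $(0,b)$ with $b<1$. The distribution of $b$ is a finite stationary measure $\theta$ on $(0,1)$. The function $f(t)=\theta((0,t])$ satisfies $f(t)=\E f(tg_1)$, so $f(tw_n)$ is a bounded martingale and converges. By Lemma \ref{l:rec}, its lower limit is $0$ and its upper limit is the total mass of $\theta$. Hence $\theta=0$. Gaps $(a,1)$ with $a>0$ are excluded in the same way.

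Now consider the set $\Omega$ of intervals $(a,b)$ with $0<a<b<1$. For a Borel set $E\subseteq\Omega$ let $\lambda(E)$ be the expected number of gaps of $Z$ in $E$. The measure $\lambda$ is invariant under the transition kernel $P$ of the chain $Uw_n$. Let $V\subseteq\Omega$ consist of the intervals containing $\frac12$. Then $\lambda(V)\le1$. For every $U\in\Omega$, the symmetry of $\mu$ and Lemma \ref{l:rec} give
\begin{equation}\label{e:inf}
\sum_{n\ge0}\Pb(Uw_n\in V)=\sum_{n\ge0}\Pb\bigl(\tfrac12w_n\iv\in U\bigr)=\sum_{n\ge0}\Pb\bigl(\tfrac12w_n\in U\bigr)=\infty.
\end{equation}

Let $\lambda_V$ be the restriction of $\lambda$ to $V$, and let $Q$ be the sub-Markov kernel of the first return to $V$. Iterating the equality $\lambda=\lambda_VP+\lambda_{\Omega\setminus V}P$ gives $\lambda_VQ\le\lambda_V$. Put $\lambda_0=\lambda_V-\lambda_VQ\ge0$. Then $\sum_{j\ge0}\lambda_0Q^j\le\lambda_V$. The total mass of the left side is the integral of the sum \eqref{e:inf} against $\lambda_0$. Hence $\lambda_0=0$, and $\lambda_VQ^j=\lambda_V$ for all $j$. So for $\lambda_V$-almost every $U$, the chain returns to $V$ infinitely often with probability $1$. By Lemma \ref{l:esc}, this forces $\lambda(V)=0$. Finally, integrating \eqref{e:inf} against the invariant measure $\lambda$ shows that $\lambda=0$.
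\end{proof}

\begin{definition}
Let $0<\eta\le\frac14$. A finite set $O\subset(0,1)$ is \emph{$\eta$-dense} if it meets every open subinterval of length $\eta$. It is \emph{$\eta$-void} if it misses $[\eta,1-\eta]$. Otherwise it is \emph{$\eta$-mixed}.
\end{definition}

Note that if neither of two sets is $\eta$-mixed, then their union is not $\eta$-mixed.

\begin{lemma}\label{l:mix}
For all $\eta\in(0,\frac14]$ and $\beta>0$ there are $m,n_0\in\mathbb N$ and $c>0$ with the following property. Divide the time axis into blocks $\B_j=\{jm,\dots,(j+1)m-1\}$. Let $O_0,O_1,\dots$ be random finite subsets of $(0,1)$ satisfying one of the conditions
\begin{enumerate}
\item[(a)] each $O_j$ is determined by the steps $g_i$ with $i\le jm$;
\item[(b)] each $O_jw_{(j+1)m}$ is determined by the steps $g_i$ with $i>(j+1)m$.
\end{enumerate}
Then for $n\ge n_0$, with probability at least $1-e^{-cn}$, there are at most $2\beta n$ times $i<n$ such that $O_jw_i$ is $\eta$-mixed, where $i\in\B_j$.
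\end{lemma}

\begin{proof}
We claim that there is $m$ such that for every finite $O\subset(0,1)$,
\begin{equation}\label{e:mix}
\E\,\#\{0\le i\le m\mid Ow_i\text{ is $\eta$-mixed}\}\le\beta m.
\end{equation}
Otherwise there is a counterexample $O^{(m)}$ for every $m$. Average the laws of $\{0,1\}\cup O^{(m)}w_i$ over $0\le i\le m$ and pass to a weak limit. The limit is stationary. It gives mass at least $\beta$ to the closed family of sets that meet $[\eta,1-\eta]$ and have a gap of length at least $\eta$. This contradicts Proposition \ref{p:stiff}.

In case (a), the number of mixed times in $\B_j$ is at most $m$. By \eqref{e:mix}, its conditional expectation given $g_1,\dots,g_{jm}$ is at most $\beta m$. So Azuma's inequality applies. In case (b) use the same argument with time reversed, noting that the $g_i\iv$ also have law $\mu$.
\end{proof}

\subsection{The visited points are rarely dense}

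For a finite set of times $\T$ let
\[
R_\T=\bigcup_{i\in\T}Ww_i\iv,
\]
and write $R_n$ for $R_{\{0,\dots,n-1\}}$. By Lemma \ref{l:D}, $D(w_n)\subseteq R_n$.

With a non-empty finite set $O\subset(0,1)$ we associate a binary tree $\sh(O)$. Its leaves are the points of $O$. Its carets are the standard intervals both of whose halves meet $O$; here all intervals are taken closed on the left and open on the right. Put $\eta_0=2^{-r-2}$.

\begin{lemma}\label{l:shape}
Let $s\in S$, and let $s'\in F$ be the element with tree diagram $(\sh(O),\sh(Os))$. Then $N(s')<2^r$. If $O$ is $\eta_0$-dense, then $s'=s$ and $Os$ is not $\eta_0$-void. If $O$ is $\eta_0$-void, then $s'=\1$.
\end{lemma}

\begin{proof}
Take the reduced tree diagram $(T_+,T_-)$ of $s$. Delete from $T_+$ the leaves that miss $O$, and delete the corresponding leaves from $T_-$. Discard the branches left without leaves, and suppress the vertices left with one child. Let $(T_+',T_-')$ be the result. Since $s$ is linear on its leaves, $\sh(O)$ and $\sh(Os)$ are obtained by attaching the same trees to the leaves of $T_+'$ and of $T_-'$. So $(T_+',T_-')$ represents $s'$, and $N(s')\le N(s)<2^r$.

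If $O$ is dense, no leaf is deleted. If $O$ is void, at most two leaves remain, so $s'=\1$. Finally, a dense set has a point in $(\frac14,\frac34)$, and $s$ maps this point into $[\eta_0,1-\eta_0]$ because its slopes are at least $2^{-r}$.
\end{proof}

\begin{proposition}\label{p:dense}
For every $\eps>0$ there is $\eta\in(0,\eta_0]$ for which the following event is exponentially unlikely: the set $R_nw_i$ is $\eta$-dense for at least $\eps n$ times $i<n$.
\end{proposition}

\begin{proof}
Let $\beta,\delta>0$ be small constants to be chosen below. Let $m$ and $c$ be given by Lemma \ref{l:mix} for $\eta_0$ and $\beta$, and assume that $\delta m\le\beta$. Fix a non-empty set $\T\subseteq\{0,\dots,n-1\}$ with $|\T|\le\delta n$. We call a time $i<n$ dense, void or mixed according to whether $R_\T w_i$ is $\eta_0$-dense, $\eta_0$-void or $\eta_0$-mixed.

\smallskip
Step 1. \emph{There are few mixed times.} Let $\T_j^-$ and $\T_j^+$ be the parts of $\T$ before and after the block $\B_j$. The sets $R_{\T_j^-}$ satisfy condition (a) of Lemma \ref{l:mix}, and the sets $R_{\T_j^+}$ satisfy condition (b). If $\B_j$ misses $\T$, then $R_\T=R_{\T_j^-}\cup R_{\T_j^+}$. The other blocks contain at most $\delta mn\le\beta n$ times. So, with probability at least $1-2e^{-cn}$, there are at most $5\beta n$ mixed times.

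\smallskip
Step 2. \emph{There are few dense times.} Let $s_i'$ be the element with tree diagram $(\sh(R_\T w_i),\sh(R_\T w_{i+1}))$. The product $s_0'\cdots s_{n-1}'$ has tree diagram $(\sh(R_\T),\sh(R_\T w_n))$, so
\begin{equation}\label{e:small}
N(s_0'\cdots s_{n-1}')\le|R_\T|\le2^r\delta n.
\end{equation}
By Lemma \ref{l:shape}, $s_i'=g_{i+1}$ at dense times and $s_i'=\1$ at void times. Moreover, a dense time is never adjacent to a void time.

Call a \emph{schedule} the list of the types of all times $i<n$, together with the elements $s_i'$ at the mixed times. The type is constant between consecutive mixed times, and there are at most $16^{2^r}$ choices for each $s_i'$. Hence the number of schedules with at most $5\beta n$ mixed times is at most $2e^{\gamma(\beta)n}$, where $\gamma(\beta)\to0$ as $\beta\to0$.

Fix such a schedule with at least $\eps n/2$ dense times. Form the product whose $i$-th factor is $g_{i+1}$, $\1$ or the prescribed element, according to the type that the schedule assigns to $i$. The factors are independent, and at least $\eps n/2$ of them have law $\mu$. Convolution with the law of the product has norm at most $\rho^{\eps n/2}$ on $\ell^2(F)$. So the product takes each value with probability at most $\rho^{\eps n/2}$. If the schedule occurs, the product satisfies \eqref{e:small}. Together with Step 1 this gives
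\begin{equation}\label{e:T}
\Pb(\text{at least $\eps n/2$ times are dense})\le2e^{-cn}+2e^{\gamma(\beta)n}\,16^{2^r\delta n}\rho^{\eps n/2}.
\end{equation}

Choose $\beta$ with $e^{\gamma(\beta)}\rho^{\eps/2}<1$. This fixes $m$ and $c$. The exponential growth rate of the number of sets $\T$ tends to $0$ with $\delta$. So we can choose $\delta$ such that the sum of the bounds \eqref{e:T} over all $\T$ is exponentially small.

\smallskip
Step 3. \emph{The choice of $\eta$.} Consider a path of the walk for which $R_nw_i$ is $\eta$-dense for at least $\eps n$ times $i$. It suffices to show that, if $\eta$ is small, then some $\T$ with $|\T|\le\delta n$ has at least $\eps n/2$ dense times.

Put each time into $\T$ independently with probability $\delta/4$. Then $|\T|\le\delta n$ with probability at least $\frac34$. Suppose that $R_nw_i$ is $\eta$-dense. The interior of each standard interval of length $\eta_0/2$ contains at least $\lfloor\eta_0/2\eta\rfloor$ points of $R_nw_i$, and each time contributes fewer than $2^r$ points to $R_n$. So $i$ fails to be dense for $\T$ with probability at most
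\[
\frac2{\eta_0}\Bigl(1-\frac\delta4\Bigr)^{2^{-r}\lfloor\eta_0/2\eta\rfloor}.
\]
Choose $\eta$ so that this is at most $\frac14$. By Markov's inequality, with probability at least $\frac12$ at most half of our times $i$ fail. Hence the required $\T$ exists.
\end{proof}

\subsection{The laws of large numbers}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Upper deviations are covered by Lemma \ref{l:up}. For lower deviations, fix $\eps>0$. Take $\eta$ from Proposition \ref{p:dense}, and then take $m$ from Lemma \ref{l:mix} for this $\eta$ and $\beta=\eps$. One step changes $N$ by less than $2^r$, so we may assume that $m$ divides $n$.

Let $b_j=w_{jm}\iv w_{(j+1)m}$. By Lemma \ref{l:D},
\[
N(w_n)\ge\sum_{j<n/m}N(b_j)-2\sum_{j<n/m}|D(w_{jm})\cap D(b_j)w_{jm}\iv|.
\]
The same lemma gives $D(w_{jm})\subseteq R_{jm}$ and $D(b_j)w_{jm}\iv\subseteq R_{\B_j}$. So the $j$-th intersection has at most $2^rk_j$ points, where $k_j$ is the number of times $i\in\B_j$ at which $R_{jm}w_i$ meets $W$.

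At such a time $R_{jm}w_i$ is not $\eta$-void. So either it is $\eta$-mixed, or the larger set $R_nw_i$ is $\eta$-dense. The sets $O_j=R_{jm}$ satisfy condition (a) of Lemma \ref{l:mix}. By that lemma and Proposition \ref{p:dense}, the event $\sum k_j>3\eps n$ is exponentially unlikely.

The variables $N(b_j)$ are independent and bounded, with mean at least $vm$. So the event $\sum N(b_j)<(v-\eps)n$ is exponentially unlikely too. Outside these two events, $N(w_n)\ge(v-\eps-6\cdot2^r\eps)n$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thm:3}]
Let $\Phi$ and $C$ be as in Lemma \ref{l:add}. Both functions $\pm\Phi+CN+C$ are subadditive. By Lemma \ref{l:up}, the limit $\alpha=\lim\E\Phi(w_n)/n$ exists, and the upper deviations of both functions are exponentially unlikely. By Theorem \ref{thm:2}, so are the lower deviations of $N$. Hence the upper deviations of both $\Phi$ and $-\Phi$ are exponentially unlikely.

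In the two examples, $\nu$ is additive under split unions and is at least $1$ on every link. So $\alpha>0$ by Theorem \ref{thm:1}.
\end{proof}

\section{The limit law is not normal}\label{s:lim}

In this section $\mu$ is uniform on $\{x_0^{\pm1},x_1^{\pm1}\}$. The letter $C$ denotes absolute constants, which may change from line to line.

\subsection{Parametrized intervals}

For a standard interval $I$, let $\iota_I$ be the increasing linear map of $[0,1]$ onto $I$. Let $A$ be the set of all $\iota_I$. Let $X$ be the set of all maps obtained by following some $\iota_I$ by an element of $F$. The group $F$ acts on $X$ on the right, and $\iota_Ig\in A$ if and only if $I$ is regular for $g$. Therefore
\[
|A\setminus Ag|=|Ag\setminus A|=N(g).
\]
So Farley's cocycle $b_g=1_A-1_{Ag}$ is finitely supported.

We call $y\in X$ \emph{inner} if its image lies in $(0,1)$. The only standard interval inside $(0,1)$ that is irregular for some step of the walk is $J=[\frac12,\frac34]$. Hence for inner $y$, the value $1_A(yw_n)$ can change only when the sequence $yw_n$ arrives at $\iota_J$ or leaves it. Put
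\[
\gamma(y)=\sum_{n\ge0}\Pb(yw_n=\iota_J).
\]
Let $K=[\frac1{16},\frac{15}{16}]$, and let $X_K$ be the set of inner $y$ whose image meets $K$.

\begin{lemma}\label{l:Y}
For every inner $y$ we have $\gamma(y)<\infty$. The random variable
\[
Y=\sum\{\gamma(y)\mid y\in X_K,\ yw_n=\iota_J\text{ for some }n\ge0\}
\]
is square integrable.
\end{lemma}

\begin{proof}
Let $\Gr(t,t')=\sum_n\Pb(tw_n=t')$ be the Green function on the dyadic fractions in $(0,1)$. It is symmetric. The underlying graph is a binary tree with rays attached \cite{Sa} (see also \cite{Ka,Mo}), which suggests the following function.

Every dyadic fraction is uniquely $.0^k1\xi$ or $.1^k0\xi$, where $k\ge1$ and the word $\xi$ ends in $0^\infty$. Let $a_1\cdots a_d$ be $\xi$ without its trailing zeros, and call $d$ the \emph{level} of the fraction. Put $q_0=2-\sqrt2$, $q_1=\sqrt2-1$ and $q(\xi)=q_{a_1}\cdots q_{a_d}$. Define
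\[
f(.0^k1\xi)=f(.10\xi)=q(\xi),\qquad
f(.1^k0\xi)=\tfrac12\bigl(q(\xi)+q(1\xi)\bigr)\quad(k\ge2).
\]
The formulas for $x_0$ and $x_1$ show at once that $f$ is harmonic at $.0^k1\xi$, and at $.1^k0\xi$ for $k\ge2$. At a point $.10\xi\ne\frac12$, the values of $f$ at the images under $x_0,x_0\iv,x_1,x_1\iv$ are $q(\xi)$ times
\[
\tfrac{\sqrt2}2,\qquad1,\qquad1+\tfrac{\sqrt2}2,\qquad2-\sqrt2,
\]
whose sum is $4$. At $\frac12$ these values are $\frac{\sqrt2}2,1,1,1$. Thus $f$ is positive and superharmonic, strictly so at $\frac12$. It follows that $\Gr(t,\frac12)\le Cf(t)$. In particular $\gamma(y)\le\Gr(y(0),\frac12)<\infty$ for inner $y$.

To each $y\in X_K$ we attach a dyadic point $t(y)\in K$. If $y(0)\in K$, let $t(y)=y(0)$. Then $yw_n=\iota_J$ implies $t(y)w_n=\frac12$. Otherwise $y(\theta)=\frac1{16}$ for some $\theta$, and we let $t(y)=\iota_J(\theta)$. Then $yw_n=\iota_J$ implies $\frac1{16}w_n=t(y)$. For each $n$ exactly one $y\in X$ satisfies $yw_n=\iota_J$. Also $\frac1{16}x_0^3=\frac12$. Therefore
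\[
\sum_{y\in X_K,\ t(y)=t}\gamma(y)\le\Gr(t,\tfrac12)+\Gr(t,\tfrac1{16})\le Cf(t).
\]

We have $q_1<q_0<1$ and $q_0+q_1=1$. So on the points of level $d$ in $K$, the function $f$ is at most $q_0^d$ and has sum at most $8$. Let $Y_d$ be the part of $Y$ coming from those $y$ for which $t(y)$ has level $d$. Then $Y_d\le C$. The probability that $yw_n$ ever equals $\iota_J$ is at most $\gamma(y)$, so $\E Y_d\le\sum\gamma(y)^2\le Cq_0^d$, the sum being over the same $y$. Hence $\|Y\|_2\le\sum_d\|Y_d\|_2\le C\sum_dq_0^{d/2}<\infty$.
\end{proof}

By Lemma \ref{l:Y}, for inner $y$ the sequence $1_A(yw_n)$ is almost surely eventually constant. Let $u(y)$ be the probability that its limit is $1$. For all other $y$ put $u(y)=0$. Then $u$ is harmonic: $u(y)=\E u(yg_1)$. Put
\[
e(y)=|1_A(y)-u(y)|.
\]
For inner $y$ we have $e(y)\le\gamma(y)$. By harmonicity, $|1_A(y)-u(ys)|\le4e(y)$ for every step $s$. Since $u(y)$ and $u(ys)$ lie on the same side of $1_A(y)$, we get
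\begin{equation}\label{e:grad}
|u(ys)-u(y)|\le4\gamma(y).
\end{equation}

On $U_0=[0,\frac18]$ every step $s$ acts as multiplication by $2^{\chi_0(s)}$. Suppose that the image of $y$ lies in $U_0$. At the first time $n$ with $\chi_0(w_n)=1$, which is almost surely finite, we have $yw_n=2y$. By the Markov property, $u(y)=u(2y)$. The same argument works for $U_1=[\frac78,1]$ and $\chi_1$. Thus for every step $s$,
\begin{equation}\label{e:scale}
u(ys)=u(y)\ \text{ and }\ 1_A(ys)=1_A(y)\quad\text{if the image of $y$ lies in $U_0$ or $U_1$.}
\end{equation}

We split $N$ into two parts:
\begin{equation}\label{e:dec}
N(g)=M(g)+\psi(g),\qquad M(g)=\sum_yb_g(y)u(y),\qquad\psi(g)=\sum_{y\in A\triangle Ag}e(y).
\end{equation}
This identity holds because $N(g)=\sum_yb_g(y)1_A(y)$.

\subsection{The martingale part}

\begin{lemma}\label{l:mart}
Let $v'=\E M(g_1)$. Extend the steps to a two-sided sequence $(g_k)_{k\in\mathbb Z}$. There is a stationary ergodic sequence $d_k^*$ of square integrable martingale differences with respect to the natural filtration of $(g_k)$ such that
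\[
\Bigl\|M(w_n)-v'n-\sum_{k=1}^nd_k^*\Bigr\|_2=o(\sqrt n).
\]
\end{lemma}

\begin{proof}
From $b_{gs}(y)=b_s(y)+b_g(ys\iv)$ we get $M(gs)=M(s)+\sum_yb_g(y)u(ys)$. By \eqref{e:scale}, $u(ys)=u(y)$ unless $y\in X_K$. So $d_k=M(w_k)-M(w_{k-1})-v'$ equals
\[
M(g_k)-v'+\sum_{y\in X_K}\bigl(1_A(y)-1_A(yg_{k-1}\iv\cdots g_1\iv)\bigr)\bigl(u(yg_k)-u(y)\bigr).
\]
The products $g_{k-1}\iv g_{k-2}\iv\cdots g_{k-i}\iv$, $i\ge0$, form a simple random walk independent of $g_k$. Define $d_k^*$ by the same formula, with $1_A(yg_{k-1}\iv\cdots g_1\iv)$ replaced by its limit along this walk.

In both sums the term of $y$ vanishes unless this walk takes $y$ to $\iota_J$ at some time. So by \eqref{e:grad} both sums are dominated, term by term, by a copy of $4Y$. Since $u$ is harmonic, $d_k$ and $d_k^*$ are martingale differences. The sequence $d_k^*$ is a stationary function of the independent steps, so it is ergodic. By dominated convergence, $\|d_k-d_k^*\|_2\to0$. The differences $d_k-d_k^*$ are orthogonal, and the lemma follows.
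\end{proof}

\subsection{The contribution of the endpoints}

\begin{lemma}\label{l:psi}
There are constants $c_0,c_1\ge1$ such that
\[
\frac1{\sqrt n}\Bigl(\psi(w_n\iv)-c_0\max_{k\le n}\chi_0(w_k)-c_1\max_{k\le n}\chi_1(w_k)\Bigr)\to0
\]
in probability. Moreover, $\|\psi(w_n\iv)\|_2=O(\sqrt n)$.
\end{lemma}

\begin{proof}
By definition, $\psi(w_n\iv)$ is the sum of $e(y)$ over all $y$ with $1_A(yw_n)\ne1_A(y)$. If $y$ is not inner, then $e(y)=1_A(y)$. So the elements $y$ whose image lies neither in $U_0$ nor in $U_1$ contribute at most $Y+5$. We treat those with image in $U_0$; the case of $U_1$ is the same.

Let $X_j$ consist of the $y$ whose image lies in $2^{-j}U_0$ but not in $2^{-j-1}U_0$. Let $\phi_n$ be the contribution of $X_0$ to $\psi(w_n\iv)$, viewed as a function of the sequence of steps $\omega=(g_1,g_2,\dots)$. The inner elements of $X_0$ belong to $X_K$. The only other $y\in X_0$ with $e(y)\ne0$ is $\iota_{U_0}$. Hence $\phi_n\le Y+1$.

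Let $\tau_j$ be the first time $k$ with $\chi_0(w_k)=j$, and let $\omega^{(j)}=(g_{\tau_j+1},g_{\tau_j+2},\dots)$. The segments of the walk between consecutive times $\tau_j$ are independent and identically distributed. So the sequence $\omega^{(j)}$ is stationary and ergodic. Up to time $\tau_j$ the walk acts on $X_j$ by rescalings, and $w_{\tau_j}$ maps $X_j$ bijectively onto $X_0$. By \eqref{e:scale}, these rescalings preserve $1_A$ and $e$. Put $m_n=\max_{k\le n}\chi_0(w_k)$. Then the contribution of $U_0$ to $\psi(w_n\iv)$ is exactly
\begin{equation}\label{e:sum}
\sum_{j=0}^{m_n}\phi_{n-\tau_j}(\omega^{(j)}).
\end{equation}
The event $j\le m_n$ is the event $\tau_j\le n$. It is independent of $\omega^{(j)}$ and has probability at most $e^{-j^2/2n}$. So the $L^2$-norm of \eqref{e:sum} is at most $\|Y+1\|_2\sum_je^{-j^2/4n}=O(\sqrt n)$.

Next we show that $\phi_n$ converges. Let $I=[\frac1{16},\frac18]$. If $u(\iota_I)=1$, then $u=1$ on the whole orbit of $\iota_I$, because $u$ is harmonic and at most $1$. But $\iota_I$ and $\iota_I(x_0)_I$ are different maps with the same image, so their translates by $w_n$ are never both in $A$. Hence $u(\iota_I)<1$. This means that, with positive probability, $I$ is irregular for all large $n$. By ergodicity of $\omega^{(j)}$, almost surely one of the intervals $2^{-j}I$ is irregular for all large $n$. Then so is $U_0$. Thus the term of $\iota_{U_0}$ in $\phi_n$ is eventually $1$. The inner terms are eventually constant and are dominated by the terms of $Y$. So $\phi_n\to\phi_\infty\ge1$ almost surely. Put $c_0=\E\phi_\infty$.

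Let $\delta_l=\sup_{k\ge l}|\phi_k-\phi_\infty|$. Then $\delta_l\le Y+1$ and $\E\delta_l\to0$. Since $n-\tau_j\ge m_n-j$, the sum \eqref{e:sum} differs from $\sum_{j\le m_n}\phi_\infty(\omega^{(j)})$ by at most
\[
\sum_{j\le m_n}\delta_l(\omega^{(j)})+\sum_{m_n-l<j\le m_n}\delta_0(\omega^{(j)}).
\]
By the ergodic theorem, this is $(\E\delta_l+o(1))m_n$ almost surely, for every $l$. Hence \eqref{e:sum} equals $(c_0+o(1))m_n$ almost surely. Since $m_n/\sqrt n$ is tight, the lemma follows.
\end{proof}

\subsection{Fluctuations of diagrams and of links}

\begin{proof}[Proof of Theorem \ref{thm:4}]
The sequence $w_n\iv w_{n-k}$, $0\le k\le n$, is a simple random walk, and its endpoint is $w_n\iv$. Applying Lemma \ref{l:psi} to it, we get $\|\psi(w_n)\|_2=O(\sqrt n)$. Together with \eqref{e:dec} and Lemma \ref{l:mart}, this gives $v'=v$ and
\begin{equation}\label{e:L2}
\|N(w_n)-vn\|_2=O(\sqrt n).
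\end{equation}
The same two lemmas show that
\[
N(w_n)-vn=\sum_{k=1}^n\bigl(d_k^*-c_0\chi_0(g_k)-c_1\chi_1(g_k)\bigr)+c_0\max_{k\le n}\chi_0(w_k)+c_1\max_{k\le n}\chi_1(w_k)+\eps_n,
\]
where $\eps_n/\sqrt n\to0$ in probability. The vectors
\[
\bigl(d_k^*-c_0\chi_0(g_k)-c_1\chi_1(g_k),\ \chi_0(g_k),\ \chi_1(g_k)\bigr)
\]
form a stationary ergodic sequence of square integrable martingale differences. By the invariance principle for such sequences \cite[Theorem 23.1]{Bi}, their normalized partial sums converge to a Brownian motion $(Z,B_0,B_1)$ with the same covariance. We have $\Var\chi_0(g_1)=\frac12$ and $\Var\chi_1(g_1)=1$. This proves the convergence.

Let $\zeta$ be the limit. It is at least as large as each of the centered normal variables $\zeta_0=Z(1)$ and $\zeta_1=Z(1)+c_0B_0(1)$. Let $\sigma^2$ be the larger of their variances. If $\zeta$ were normal, its upper tail would force $\Var\zeta\ge\sigma^2$. But also $\zeta\ge(\zeta_0+\zeta_1)/2$, so its lower tail would force
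\[
\Var\zeta\le\Var\frac{\zeta_0+\zeta_1}2\le\sigma^2-\frac14\Var(\zeta_1-\zeta_0)<\sigma^2.
\]
This is a contradiction.
\end{proof}

\begin{cor}\label{c:var}
For the simple random walk on $F$ and every almost additive invariant $\nu$, we have $\|\nu(\La(w_n))-\alpha n\|_2=O(\sqrt n\log n)$.
\end{cor}

\begin{proof}
We use the dyadic subdivision argument familiar from \cite{MS}. Let $\Phi(g)=\nu(\La(g))$, and let $a_n$ and $\sigma_n$ be the mean and the standard deviation of $\Phi(w_n)$. By Lemma \ref{l:add} and \eqref{e:L2},
\[
\|\Phi(w_n)-\Phi(w_k)-\Phi(w_k\iv w_n)\|_2=O(\sqrt n)\qquad(0\le k\le n).
\]
Hence $a_{2n}-2a_n=O(\sqrt n)$, which gives $a_n-\alpha n=O(\sqrt n)$. Also $\sigma_n\le(\sigma_k^2+\sigma_{n-k}^2)^{1/2}+O(\sqrt n)$. Taking $k=\lfloor n/2\rfloor$ and iterating, we get $\sigma_n/\sqrt n=O(\log n)$.
\end{proof}

\section{Some open questions}\label{s:open}

\subsection{The number of components}

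The proof of Theorem \ref{thm:4} uses the fact that $N$ is a linear function of the cocycle $b_g$. Link invariants do not have this form.

\begin{Problem}
Does the number of components of $\La(w_n)$ have a limit law of the form given in Theorem \ref{thm:4}, possibly with other constants?
\end{Problem}

\subsection{Large pieces}

Theorem \ref{thm:1} shows that a positive proportion of the crossings belong to split summands of bounded size. It says nothing about the remaining crossings.

\begin{Problem}
Does $\La(w_n)$ contain a non-split sublink with crossing number of order $n$? Does the crossing number of $\La(w_n)$, divided by $n$, converge?
\end{Problem}

\subsection{The rate of decay}

\begin{Problem}
Let $p_n$ be the probability that $\La(w_n)$ is an unlink. Does $p_{2n}^{1/2n}$ converge? By Theorem \ref{thm:1}, all its limit points lie in $[\rho,1)$.
\end{Problem}

\end{document}
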